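# The exact Gevrey order in an analytic germ for singular holomorphic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo and Lastra proved that the system $P^kL_ky+\dots+PL_1y=F(x,y)$ has a $P$-$k$-Gevrey formal solution under a divisibility hypothesis. We replace the hypothesis by a necessary and sufficient condition. We replace $k$ by an explicit rational number $s$, and show that $s$ is the exact order for every such equation with a generic forcing term. We extend the upper bound to systems that are nonlinear in the derivatives. We also prove $P$-1-summability for a class of operators which exists for every quasi-homogeneous $P$.

## 1. Introduction

### 1.1 Setting and known results

Let $x\in\mathbb C^d$ and $0\ne P\in\mathbb C\{x\}$, with $P(0)=0$. Consider
$$Dy=F(x,y),\qquad D=\sum_{j=1}^kP^jL_j,\qquad L_j=\sum_{|\alpha|=j}a_\alpha(x)\partial^\alpha. \tag{1}$$
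The $a_\alpha$ are scalar holomorphic germs and $L_k\neq0$. The germ $F$ is holomorphic with values in $\mathbb C^N$, $F(0,0)=0$, and $A_0=\partial_yF(0,0)$ is invertible. A *formal solution* always means $\hat y\in\mathbb C[[x]]^N$ with $\hat y(0)=0$.

Call $\hat y$ a *$P$-series* if $\hat y=\sum y_nP^n$ with all $y_n$ holomorphic on one neighbourhood of $0$. It is *$P$-$s$-Gevrey* if the $y_n$ can be chosen with $|y_n|\le C^{n+1}n!^s$ there. These notions are due to Mozo-Fernández and Schäfke [MS]. Put
$$L_j^\star(P)=\sum_{|\alpha|=j}a_\alpha(\nabla P)^\alpha,\qquad I(x,\lambda)=\sum_{j=1}^kL_j^\star(P)(x)\,\lambda(\lambda-1)\cdots(\lambda-j+1).$$

The best previous results known to me are the following.

* **Carrillo and Lastra** [CL, Theorem 1.1]: if $P$ divides every $L_j^\star(P)$, then (1) has a unique formal solution, and it is $P$-$k$-Gevrey. The case $k=1$ is due to Carrillo and Hurtado [CH]. Examples with $k=2$ in [CL] attain the bound. Nonlinearity in the derivatives is left there for future work.
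* [CL, Theorem 1.2]: if $L_k^\star(P)(0)\ne0$ and no $I(0,n)$, $n\ge1$, is an eigenvalue of $A_0$, then the solution converges.
* When $P$ is a coordinate, Newton polygon upper bounds are classical; see [R, M, GT, LT].
* For $k=1$, $P$-1-summability is known when $P$ is a monomial and $L_1$ is a diagonal linear field with positive weights, possibly with parameters [CMS, C]. Two special non-monomial examples in two variables are treated in [MS, §8].

### 1.2 New results

Factor $P=\text{unit}\cdot\prod f_i^{m_i}$ into distinct irreducible germs. Define
$$S(x,\lambda,\xi)=P^{-\lambda}e^{-\xi\cdot x}\,D\big(P^\lambda e^{\xi\cdot x}\big)=S_1+\dots+S_k,$$
where $S_q$ is homogeneous of degree $q$ in $(\lambda,\xi)\in\mathbb C\times\mathbb C^d$. By induction on $|\alpha|$,
$$\partial^\alpha(P^\lambda e^{\xi\cdot x})=P^{\lambda-|\alpha|}e^{\xi\cdot x}\big(\lambda(\lambda-1)\cdots(\lambda-|\alpha|+1)(\nabla P)^\alpha+\text{a multiple of }P\big).$$
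So $S$ has holomorphic coefficients, and
$$S\equiv I \pmod P,\qquad S_k=\sum_{|\alpha|=k}a_\alpha(\lambda\nabla P+P\xi)^\alpha\ne0. \tag{2}$$

Let $p_i$ be the largest $j$ with $f_i\nmid L_j^\star(P)$, and let $p_i=0$ if there is none. Let $\nu_{i,q}\le\infty$ be the exponent of the largest power of $f_i$ dividing $S_q$. By (2), $\nu_{i,q}\geq1$ for $q>p_i$. Set
$$\sigma_i=\max_{p_i<q\le k}\frac{q-p_i}{\nu_{i,q}},\qquad s=s(D)=\max_i m_i\sigma_i,\qquad p=p(D)=\max_ip_i,$$
with $\sigma_i=0$ if $p_i=k$. By (2), $\sigma_i>0$ otherwise. Our condition is:

> **(H)** Either $p=0$, that is, every $L_j^\star(P)$ vanishes on $\{P=0\}$; or $p\ge1$, $L_p^\star(P)(0)\neq0$, and no $I(0,n)$, $n\ge1$, is an eigenvalue of $A_0$.

To state sharpness we add a forcing term:
$$Dy=F(x,y)+P(x)g(x). \tag{1$_g$}$$
Here $g$ lies in the Banach space $\mathcal B$ of bounded holomorphic $\mathbb C^N$-valued maps on a fixed, sufficiently small ball about $0$. *Generic* means outside a meagre subset of $\mathcal B$. Neither (H) nor $s$ depends on $g$.

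**Theorem A.** *For every equation (1) the following hold.*

1. *Every formal solution that is a $P$-series is $P$-$s$-Gevrey.*
2. *If (H) holds, there is a unique formal solution, and it is $P$-$s$-Gevrey.*
3. *If (H) holds, then for generic $g$ the formal solution of $(1_g)$ is not $P$-$s'$-Gevrey for any $0\le s'<s$.*
4. *If (H) fails, then for generic $g$ no formal solution of $(1_g)$ is a $P$-series. In particular, none is $P$-Gevrey of any order.*

**Theorem B.** *Let $D^{(1)},\dots,D^{(r)}$ be operators as in (1), of any orders, with the same $P$ and with $p(D^{(j)})=0$. Let $G$ be a $\mathbb C^N$-valued holomorphic germ with $G(0)=0$ and $\partial_yG(0)$ invertible. Then*
$$G(x,y,D^{(1)}y,\dots,D^{(r)}y)=0$$
*has a unique formal solution. It is $P$-$s$-Gevrey with $s=\max_j s(D^{(j)})$.*

Following [MS], $\hat y$ is *$P$-1-summable in the direction $\vartheta$* if the following holds for some $r,\delta,C>0$. There are a holomorphic $y$ on $\{|x|<r,\ P\ne0,\ |\arg P-\vartheta|<\pi/2+\delta\}$ and holomorphic $Y_n$ on $\{|x|<r\}$ with
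$$Y_n\equiv\hat y \pmod{P^n},\qquad |Y_n|\le C^{n+1}n!,\qquad |y-Y_n|\le C^{n+1}n!\,|P|^n.$$

**Theorem C.** *Let $E$ be a holomorphic vector field with $E(P)=P$. Assume that $0$ is a Lyapunov stable equilibrium of the real-time flow of $-E$. Let $D=\sum_{j=1}^kc_j(x)(PE)^j$, with $c_j$ holomorphic and $c_k(0)\neq0$. Then the formal solution of (1) is $P$-1-summable in every direction other than the arguments of the roots $\mu$ of*
$$\det\Big(\sum_jc_j(0)\mu^j-A_0\Big)=0.$$
*Its sums solve (1).*

Theorem C applies to every quasi-homogeneous $P$, with $E=\sum\lambda_jx_j\partial_j$ and $\lambda_j\ge0$. It therefore contains the summability theorem of [C]. The stability hypothesis cannot be dropped (§7).

### 1.3 Comparison with [CL]

If $P$ divides all $L_j^\star(P)$, then $P\mid S$ by (2). Hence $p=0$, $\nu_{i,q}\ge m_i$ and $s\le k$. If $L_k^\star(P)(0)\ne0$, then $s=0$. So Theorem A(2) contains both theorems of [CL]. If $P$ is reduced and singular at $0$, then (H) is the divisibility hypothesis of [CL], and Theorem A(4) shows that it is necessary.

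The order $s$ is often much smaller than $k$. If $m_i=1$, then $\sigma_i\le k-p_i$. If $m_i\geq2$, then $p_i=0$, and the contribution of $P^jL_j$ to $S$ is divisible by $f_i^{(m_i-1)j}$. Hence $m_i\sigma_i\le m_i/(m_i-1)$. This has the following consequences.

* If $P$ has no simple factor, then (H) holds and $s\le2$, for all $k$ and all $L_j$.
* For $k\ge3$, we have $s=k$ exactly when some simple factor $f_i$ has $p_i=0$ and $f_i^2\nmid S_k$. Otherwise $s\le k-1$.

As a further example, take $P=x^\gamma$ and $L_j=\sum_{|\beta|=j} b_\beta(x) x^\beta\partial^\beta$. Then $P^q\mid S_q$, so $s\le1$. The bound obtained for this family in [CL, Example 6.4] is $k$.

**Methods and credit.** The main new ingredients are Lemma 1, which reduces $P$-Gevrey estimates to generic smooth points of $\{P=0\}$, and Proposition 4, a lower bound that needs no sign conditions. The polynomial $M$ in Proposition 4 plays the role of the Toeplitz symbol in Gevrey index theory [R, MY]. Proposition 3 is of a known type [M, GT], and is proved with Malgrange's shift and Nagumo norms. Section 7 combines the lifting of [CL] with the classical method of integrating along rays [W].

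Throughout, $C$ denotes constants that may change from line to line. Scalars are identified with scalar matrices.

## 2. Reduction to generic points of $\{P=0\}$

Linear changes of coordinates do not affect the statements. So we write $x=(x',x_d)$ and assume that the order of $P(0,x_d)$ is the multiplicity of $P$. We take the $f_i$ to be Weierstrass polynomials in $x_d$. Put $Q=\prod f_i^{m_i}$ and $f=\prod f_i$, and let $\Delta(x')\not\equiv0$ be the discriminant of $f$.

We work on arbitrarily small polydiscs $U=U'\times\{|x_d|<r\}$. We require that the data and $(P/Q)^{\pm1}$ be holomorphic on $U$, and that all roots of $f(x',\cdot)$ lie in $|x_d|<r/2$. Let
$$Z_i=\{x\in U: f_i(x)=0,\ \Delta(x')\ne0\}.$$
Near $a\in Z_i$ we use the coordinates $t=f_i$, $z=x'-a'$. In them $P=t^{m_i}\varphi(t,z)$, with $\varphi$ a unit. If $\nabla P(0)\neq0$, there is only one factor, $\Delta=1$, and $0\in Z_1$.

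We use two standard consequences of Weierstrass division on $U$. Let $h\in\mathcal O(U)$.

**(W1)** If a product of powers of the $f_i$ divides $h$ in $\mathbb C[[x]]$, then it divides $h$ in $\mathcal O(U)$. This follows from the uniqueness of the formal remainder.

**(W2)** If $f_i\nmid h$, then the zeros of $h$ on $Z_i$ lie over the zeros of a nonzero element of $\mathcal O(U')$. One takes the resultant of $f_i$ and the remainder of $h$. Consequently, for any $h$, $t^v$ divides $h$ at $a\in Z_i$ exactly when $f_i^v$ divides $h$ at $0$.

A $P$-series $\hat y=\sum y_nP^n$ with $y_n\in\mathcal O(U)$ has at each $a\in Z_i$ an expansion
$$\hat y_a=\sum_{l\ge0}u_l(z)t^l,$$
with all $u_l$ holomorphic on one polydisc. By (W1), $\hat y_a$ depends only on $\hat y$.

This expansion commutes with sums, products and derivatives. For small $U$ it also commutes with substitution into a holomorphic germ, by Taylor expansion about the term $n=0$. So if $\hat y$ solves a holomorphic PDE, then so does each $\hat y_a$.

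We call $\hat y_a$ *$\sigma$-Gevrey* if $|u_l|\le C^{l+1}l!^\sigma$ on some neighbourhood of $z=0$.

**Lemma 1.** *Let $\hat y$ be a $P$-series with coefficients in $\mathcal O(U)$, and let $s\ge0$.*

*(a) If $\hat y$ is $P$-$s$-Gevrey, then $\hat y_a$ is $(s/m_i)$-Gevrey for all $a\in Z_i$ near $0$.*

*(b) Let $0\not\equiv\psi\in\mathcal O(U')$. If $\hat y_a$ is $(s/m_i)$-Gevrey for every $i$ and every $a\in Z_i$ with $\psi(a')\ne0$, then $\hat y$ is $P$-$s$-Gevrey.*

No uniformity in $a$ is assumed in (b).

*Proof.* (a) The function $u_l$ is a Taylor coefficient of $\sum_{n\le l/m_i}y_nP^n$. Apply Cauchy's inequality and $\lfloor l/m_i\rfloor!^{m_i}\le l!$.

(b) There are a compact set $K\subset U'\setminus\{\psi\Delta=0\}$ and a neighbourhood $U''$ of $0$ such that $\sup_{U''}|h|\le\sup_K|h|$ for all $h\in\mathcal O(U')$. To see this, choose a small vector $v$ such that $\psi\Delta$ has no zero on the circle $\{\tau v:|\tau|=1\}$. Let $K$ be the sum of this circle and $\overline{U''}$, with $U''$ small, and use the maximum principle. (If $d=1$, then $K$ is a point.)

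Let $Y_n=\sum_{j<n}y_jP^j$, and let $R_n$ be its remainder on division by $Q^n$. Hermite's formula reads
$$R_n(x)=\frac1{2\pi i}\oint\frac{Q(x',\zeta)^n-Q(x',x_d)^n}{\zeta-x_d}\;\frac{Y_n(x',\zeta)}{Q(x',\zeta)^n}\,d\zeta .$$
The first quotient is a polynomial in $(\zeta,x_d)$. For $|\zeta|,|x_d|\le r$ it is bounded by $C^n$, locally uniformly in $x'$.

Fix $b\in K$. For $x'$ near $b$, take as contour fixed small circles about the distinct roots of $f(b,\cdot)$. On these circles $|Q|$ is bounded below. On the circle about the root $a\in Z_i$ we may replace $Y_n$ by $\sum_{l<m_in}u_lt^l$, because the difference is divisible by $Q^n$ on a neighbourhood of $a$ independent of $n$. If the circle is small, this sum is bounded by $C^{n+1}(m_in)!^{s/m_i}$, and hence by $C^{n+1}n!^s$.

Thus $|R_n|\le C^{n+1}n!^s$ for $x'$ near $b$ and $|x_d|<r$. By compactness this holds for $x'\in K$, and therefore for $x'\in U''$.

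The functions $q_n=(R_{n+1}-R_n)/Q^n$ are holomorphic, and $|Q|$ is bounded below on $|x_d|=3r/4$. The maximum principle gives $|q_n|\le C^{n+1}n!^s$ on $U''\times\{|x_d|<3r/4\}$. Finally, $\hat y=\sum q_n(Q/P)^nP^n$. ∎

Put $\theta=t\partial_t$. We write $I(z,\lambda)$ for the restriction of $I$ to $t=0$, and "ord" for the total order in $(\theta,\partial_z)$.

**Lemma 2.** *At each $a\in Z_i$ we have $D=\sum_{v\ge0}t^vD_v(z,\theta,\partial_z)$, where*
$$D_0=I(z,\theta),\qquad \sigma_i=\max\Big(0,\ \sup_{v\ge1}\frac{\operatorname{ord}D_v-p_i}{v}\Big).$$

*Proof.* Since $t\mid P$ and $t^j\partial_t^j=\theta(\theta-1)\cdots(\theta-j+1)$, we can write
$$D=\sum_{j+|\beta|\le k}b_{j\beta}(t,z)\theta^j\partial_z^\beta$$
with holomorphic $b_{j\beta}$.

Restrict (2) to $t=0$, $\xi_d=0$. It says that $D_0(z,m_i\lambda,\partial_z)-I(z,\lambda)$ annihilates $\varphi(0,z)^\lambda e^{\xi'\cdot z}$ for all $\xi'$. So this operator is zero. If $m_i=1$, we get $D_0=I(z,\theta)$. If $m_i\ge2$, then $\nabla P$ vanishes on $Z_i$, so both $D_0$ and $I(z,\theta)$ are zero.

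The term $b_{j\beta}\theta^j\partial_z^\beta$ contributes to $S$ the product of $b_{j\beta}$ with a polynomial of degree $j+|\beta|$ in $(\lambda,\xi)$, which has holomorphic coefficients. For $\xi_d=0$, the top part of this polynomial is
$$\big(\lambda(m_i+\theta\varphi/\varphi)\big)^j\big(\xi'+\lambda\,\partial_z\varphi/\varphi\big)^\beta.$$
The $d$ linear forms appearing here are independent at $a$. Descending induction on $q$ now shows that $t^v$ divides all $S_{q'}$ with $q'\ge q$ exactly when it divides all $b_{j\beta}$ with $j+|\beta|\ge q$. By (W2),
$$\min_{q'\ge q}\nu_{i,q'}=\min\{v:\operatorname{ord}D_v\ge q\}.$$
Divide $q-p_i$ by each side and maximize over $q>p_i$. ∎

## 3. The upper bound at a smooth point

**Proposition 3.** *Let $\hat u=\sum u_l(z)t^l$, with all $u_l$ holomorphic on one polydisc, solve a holomorphic system $G(t,z,(\partial^\alpha u)_{|\alpha|\le k})=0$ of $N$ equations in $N$ unknowns. Suppose that the linearization at $\hat u$ is $\sum_{v\ge0}t^v\mathcal L_v(z,\theta,\partial_z)$, where*
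$$\mathcal L_0=\sum_{j\le p}c_j(z)\theta^j,\qquad \det c_p(0)\ne0,\qquad \operatorname{ord}\mathcal L_v\le p+\sigma v.$$
*Assume that $\sigma>0$, or that $\sigma=0$ and $p=k$. Then $\hat u$ is $\sigma$-Gevrey.*

*Proof.* Choose an integer $V\ge1$ with $p+\sigma V\ge k$. Choose $n\ge2(k+V)$ so large that $|\mathcal L_0(z,n+l)^{-1}|\le Cl^{-p}$ for all $l\ge1$ and all $z$ in a fixed neighbourhood of $0$. Write
$$\hat u=Y+t^nw,\qquad Y=\sum_{l\le n}u_lt^l,\qquad w=\sum_{l\ge1}w_lt^l.$$
Expand $G$ about the jet of $Y$ and divide by $t^n$. There are three kinds of terms.

* Each $\partial^\alpha(t^nw)$ is $t^{n-k-V}$ times a holomorphic linear combination of the $t^V\theta^j\partial_z^\beta w$ with $j+|\beta|\le k$. Since $2(n-k-V)\ge n$, the terms of degree at least two give a holomorphic function of $t$, $z$ and these quantities.
* Written in terms of $\theta$ and $\partial_z$, the linearizations at $Y$ and at $\hat u$ agree modulo $t^{n+1-2k}$. So the linear term is $\sum_{v<V}t^v\mathcal L_v(z,\theta+n,\partial_z)w$ plus a holomorphic linear combination of the same quantities.
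* The term free of $w$ is a holomorphic function divided by $t^n$. It is holomorphic and divisible by $t$, because all the other terms are divisible by $t$.

Hence
$$\mathcal L_0(z,\theta+n)w=\Phi\big(t,z,(t^v\theta^j\partial_z^\beta w)\big), \tag{3}$$
where $1\le v\le V$ and $j+|\beta|\le\min(k,p+\sigma v)$. Here $\Phi$ is holomorphic near $0$ and $\Phi(0,z,0)=0$.

On a small polydisc $|z|<r\le1$ use the Nagumo norms $\|h\|_m=\sup|h(z)|(r-|z|)^m$. They decrease in $m$ and satisfy
$$\|hh'\|_{m+m'}\le\|h\|_m\|h'\|_{m'},\qquad \|\partial_{z_j}h\|_{m+1}\le e(m+1)\|h\|_m.$$
The second inequality is Cauchy's estimate on a circle of radius $(r-|z|)/(m+1)$. Put
$$\mathcal N\Big(\sum h_lt^l\Big)=\sum\frac{\|h_l\|_{kl}}{l!^\sigma}\tau^l,\qquad \mathcal W(\tau)=\sum_{l\geq1}\mathcal W_l\tau^l,\quad \mathcal W_l=\frac{l^p\|w_l\|_{kl}}{l!^\sigma}.$$
Then $\mathcal N(hh')\ll\mathcal N(h)\mathcal N(h')$, where $\ll$ denotes coefficientwise inequality.

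For $l>v$, the coefficient of $\tau^l$ in $\mathcal N(t^v\theta^j\partial_z^\beta w)$ is at most
$$C\,l^{j+|\beta|}\,\|w_{l-v}\|_{k(l-v)}/l!^\sigma\le C\,\mathcal W_{l-v},$$
because $j+|\beta|\le p+\sigma v$ and $v\le V$. For $l\le v$ it is zero.

Majorize the Taylor series of $\Phi$ uniformly in $z$. Then (3) gives $\mathcal W\ll\Psi(\tau,\tau\mathcal W)$, where $\Psi$ is a convergent series with nonnegative coefficients and $\Psi(0,0)=0$. By the implicit function theorem, $\mathcal Y=\Psi(\tau,\tau\mathcal Y)$ has a convergent solution. Induction on the coefficients gives $\mathcal W\ll\mathcal Y$. Hence $|w_l|\le C^{l+1}l!^\sigma$ on $|z|<r/2$. ∎

## 4. Proofs of Theorem B and Theorem A(1), (2)

### Theorem B

By Lemma 2, each $D^{(j)}$ raises the order in $t$ at every point of every $Z_i$. So for $h\in\mathcal O(U)$, the function $D^{(j)}(f^nh)/f^{n+1}$ is holomorphic off $\{f=\Delta=0\}$. That set has codimension at least two. Therefore
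$$D^{(j)}\big(f^n\mathcal O(U)\big)\subset f^{n+1}\mathcal O(U)\qquad(n\ge0).$$
The same inclusion holds with $\mathbb C[[x]]$ in place of $\mathcal O(U)$, because polynomials are dense and ideals are closed in the Krull topology.

Let $y_0$ be the holomorphic solution of $G(x,y_0,0)=0$ with $y_0(0)=0$. Shrink $U$ so that $B=\partial_yG(x,y_0,0)$ is invertible on $U$. Write $\mathcal G(y)$ for the left side of the equation. Then $\mathcal G(y_0)\equiv0 \pmod f$. For $y\equiv y_0\pmod f$ and $n\ge1$,
$$\mathcal G(y+f^nh)\equiv\mathcal G(y)+f^nBh\pmod{f^{n+1}}. \tag{4}$$
Using (4) and (W1), we construct recursively a solution $\hat y=y_0+\sum_{n\ge1} f^nh_n$ with $h_n\in\mathcal O(U)^N$. It is a $P$-series, because $P$ divides a power of $f$.

Any formal solution satisfies $G(x,y,0)\equiv0\pmod f$, and hence $y\equiv y_0\pmod f$. By (4), two formal solutions agree modulo every $f^n$. So they are equal.

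At $a\in Z_i$, the linearization is $\partial_yG$ plus a sum of the $D^{(j)}$ multiplied on the left by matrix series. By Lemma 2, it satisfies the hypotheses of Proposition 3 with $p=0$, $\mathcal L_0=B|_{t=0}$ and $\sigma=s/m_i>0$. Lemma 1(b) completes the proof. ∎

### The local recursion

From now on, $y_0$ is the holomorphic solution of $F(x,y_0)=0$ with $y_0(0)=0$. We take $U$ inside the ball defining $\mathcal B$, and so small that $A(x)=\partial_yF(x,y_0(x))$ is invertible on $U$.

A formal solution $\hat y$ of $(1_g)$ has $F(x,\hat y)\equiv0\pmod P$, so $\hat y\equiv y_0\pmod P$. If it is a $P$-series, its expansion at $a\in Z_i$ near $0$ therefore has $u_0=y_0|_{t=0}$. Write $g=\sum g_l(z)t^l$, with $g_l=0$ for $l<0$. Lemma 2 gives
$$\big(I(z,l)-A(z)\big)u_l=\varphi(0,z)\,g_{l-m_i}+\Psi_l\qquad(l\ge1). \tag{5}$$
Here $\Psi_l$ is a polynomial in $u_1,\dots,u_{l-1}$, their derivatives, and the $g_j$ with $j<l-m_i$. Its coefficients are holomorphic on a polydisc independent of $l$.

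### Theorem A(1)

At $a\in Z_i$, the linearization $D-\partial_yF(x,\hat y_a)$ has $\mathcal L_0=I(z,\theta)-A(z)$. This has degree $p_i$ in $\theta$. Its leading coefficient is $-A$ if $p_i=0$, and $L_{p_i}^\star(P)$ otherwise.

By (W2), there is $0\not\equiv\psi\in\mathcal O(U')$ such that these leading coefficients are invertible whenever $\psi(a')\neq0$. At such points, Lemma 2 and Proposition 3 show that $\hat y_a$ is $\sigma_i$-Gevrey. Since $\sigma_i\le s/m_i$, Lemma 1(b) applies. ∎

### Theorem A(2)

If $p=0$, this is a case of Theorem B.

If $p\ge1$, then (H) forces $\nabla P(0)\ne0$, so $0\in Z_1$. For small $U$, the matrix $I(x,l)-A(x)$ is invertible for all $x\in Z_1$ and all $l\ge1$. For large $l$ this follows from $L_p^\star(P)(0)\ne0$. For the finitely many other $l$ it follows from (H) by continuity.

So (5) at $a=0$ determines a unique formal solution, and this solution is a $P$-series. Apply part (1). ∎

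## 5. Necessity of (H): proof of Theorem A(4)

Suppose that (H) fails. Then $p\ge1$. Choose $i$ with $p_i=p$; necessarily $m_i=1$. Call $a\in Z_i$ *resonant* if $I(a,n)-A(a)$ is singular for some $n\ge1$.

**There is a sequence of resonant points tending to $0$.** If $L_p^\star(P)(0)\ne0$, then $0\in Z_i$ is itself resonant, and we take the constant sequence.

Otherwise $d\ge2$. By (W2) and Puiseux's theorem, applied over a generic line in $U'$, there is a holomorphic curve $\gamma(\tau)$ with $\gamma(0)=0$ such that $\gamma(\tau)\in Z_i$ and $L_p^\star(P)(\gamma(\tau))\ne0$ for small $\tau\neq0$. As $n\to\infty$,
$$n^{-pN}\det\big(I(\gamma(\tau),n)-A(\gamma(\tau))\big)\longrightarrow L_p^\star(P)(\gamma(\tau))^N$$
uniformly near $\tau=0$. The limit has an isolated zero at $0$. By Hurwitz's theorem, the left side has zeros $\tau_n\to0$.

The points $\gamma(\tau_n)$ lie in $Z_i$ even when $\tau_n=0$. Indeed, in that case $I(0,n)\ne0$, so $\nabla P(0)\ne0$. This gives the required sequence.

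**Each resonant point imposes a condition on $g$.** Let $a$ be resonant, and let $n\geq1$ be minimal with $I(a,n)-A(a)$ singular. Then (5) determines the germs $u_1,\dots,u_{n-1}$ from $g_0,\dots,g_{n-2}$.

Choose a covector $\ell\ne0$ that annihilates the image of $I(a,n)-A(a)$. Equation (5) for $l=n$ at $z=0$ requires
$$\chi_a(g):=\ell\big(\varphi(0,0)g_{n-1}(0)+\Psi_n(0)\big)=0.$$
The function $\chi_a$ is continuous on $\mathcal B$. Adding $f_i^{n-1}\mathbf e$ to $g$, with $\mathbf e\in\mathbb C^N$, changes $\chi_a$ by $\varphi(0,0)\ell(\mathbf e)$. So $\{\chi_a=0\}$ is closed and nowhere dense.

A $P$-series solution of $(1_g)$ has an expansion at all points of our sequence that are close enough to $0$. Hence $g$ lies in a countable union of nowhere dense sets. ∎

## 6. Exactness of the order: proof of Theorem A(3)

We show that a better Gevrey bound would give uniform estimates for the linearized equation. We then contradict these estimates, using right-hand sides $t^ne^{\xi\cdot z}$ with $|\xi|$ slightly larger than $n$.

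### 6.1 The linear statement

Consider an $N\times N$ operator
$$\mathcal L=\sum_{j\le p}c_j(z)\theta^j+\sum_{v\ge1}\ \sum_{j+|\beta|\le k}t^vb_{vj\beta}(z)\theta^j\partial_z^\beta$$
with bounded holomorphic coefficients on $|z|<r_0$. Assume the following.

* The matrix $c_p(z)$ is invertible, and $b_{vj\beta}$ is scalar whenever $j+|\beta|>0$.
* The number $\sigma=\max\{(j+|\beta|-p)/v: b_{vj\beta}\not\equiv0\}$ is positive.
* For some $0\le\sigma'<\sigma$ we have $|b_{vj\beta}|\le C^{v+1}v!^{\sigma'}$.

Let $\varphi=\sum\varphi_v(z)t^v$, with $|\varphi_v|\le C^{v+1}$ and $\varphi_0$ nowhere zero.

**Proposition 4.** *There is no constant $C$ with the following property. For all large $n$, all $\xi\in\mathbb C^{d-1}$ and all unit vectors $\mathbf e\in\mathbb C^N$, the equation $\mathcal Lu=\varphi\,t^ne^{\xi\cdot z}\mathbf e$ has a solution*
$$u=e^{\xi\cdot z}\sum_{l\ge n}u_l(z,\xi)t^l,$$
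*where $u_l$ is holomorphic in $z$, is a polynomial of degree at most $kl$ in $\xi$, and satisfies*
$$|u_l(z,\xi)|\le C^l\,l!^{\sigma'}e^{C|\xi|}\qquad(|z|<r_0). \tag{6}$$

*Proof.* Suppose that such a $C$ exists.

**Step 0: choices.** Call a nonzero term $(v,j,\beta)$ with $v\geq1$ *critical* if $j+|\beta|=p+\sigma v$. There are finitely many critical terms, and they are scalar. Let $\rho$ be the maximum of $|\beta|/v$ over them. Let $T$ be the set of critical terms attaining this maximum. Within $T$, the index $j$ is determined by $v$.

Translating $z$ and shrinking $r_0$ preserves the assumptions. So we may assume that some coefficient in $T$ is nonzero at $z=0$. Choose $\eta\in\mathbb C^{d-1}$ such that
$$b(\zeta)=\sum_Tb_{vj\beta}(0)\,\eta^\beta\zeta^v\not\equiv0,$$
and put $M(\zeta)=c_p(0)+b(\zeta)$.

The scalar polynomial $b$ is nonconstant, so $M(\zeta_0)$ is singular for some $\zeta_0$. Choose a covector $\ell$ and a unit vector $\mathbf e$ with $\ell M(\zeta_0)=0$ and $\ell(\mathbf e)=1$. Choose $R>|\zeta_0|$ such that $M$ is invertible on $|\zeta|=R$.

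Choose $0<\varepsilon\le(\sigma-\sigma')/2$ such that $j+|\beta|-p-\sigma v\le-2\varepsilon$ for every nonzero noncritical term with $v\ge1$. Put $\delta=\varepsilon/k<1$, and fix an integer $K\ge2(\sigma+2)/\varepsilon$. For large $n$ set
$$\Lambda=n^{1+\delta},\qquad r=n^{-\delta/2},\qquad \gamma_n=n^{-p},\qquad\gamma_l=\gamma_{l-1}\,l^\sigma(\Lambda/l)^\rho\quad(l>n),$$
$$w_l(z)=u_l(z,\Lambda\eta)/\gamma_l\qquad(n\le l\le Kn).$$
In this range $1\le n^\delta/K\le\Lambda/l\le n^\delta$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $l$.

**Step 1: a priori bounds.** By (6), the polynomial $\lambda\mapsto u_l(z,\lambda\eta)$ is bounded by $C^nn^{\sigma'l}$ on $|\lambda|=n$. Its degree is at most $kl$. By the maximum principle outside that circle, passing to $\lambda=\Lambda$ costs at most a factor $(\Lambda/n)^{kl}=n^{\varepsilon l}$.

Since $\gamma_l\ge n^{\sigma(l-n)-p}$, we get $|w_l|\le C^nn^{\sigma n-\varepsilon l}$ on $|z|<r_0$. In particular, for large $n$,
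$$|w_l|\le n^{(\sigma+1)n}\quad\text{for all } l,\qquad |w_l|\le n^{-n}\quad\text{for } l\ge Kn/2. \tag{7}$$

**Step 2: derivatives in $z$ are negligible.** Put $\|\sum h_\alpha z^\alpha\|^2=\sum|h_\alpha|^2r^{2|\alpha|}$. This is the $L^2$ norm on the torus of radius $r$. Fix an integer $J\ge2(\sigma+3)/\delta$, and split the Taylor series of $w_l$ at degree $Jn$. Let $|\beta|\le k$.

On the low part, $\partial_z^\beta$ has norm at most $(Jn/r)^{|\beta|}$. By (7) and Cauchy's inequalities, $\partial_z^\beta$ of the high part has norm at most
$$n^{(\sigma+1)n}\sum_{|\alpha|>Jn}(|\alpha|/r)^k(r/r_0)^{|\alpha|}\le C^nn^{-2n}\le n^{-n}.$$
Since $Jn/(r\Lambda)=Jn^{-\delta/2}\to0$, it follows that
$$\big\|(\eta+\Lambda^{-1}\partial_z)^\beta w_l-\eta^\beta w_l\big\|\le o(1)\big(\|w_l\|+n^{-n}\big). \tag{8}$$

**Step 3: the recursion has almost constant coefficients.** Write $b_{0j0}=c_j$. Take the coefficient of $t^l$ in the equation and divide by $l^p\gamma_l$:
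$$\sum_{v=0}^{l-n}\sum_{j,\beta}\kappa_{vj\beta}(l)\,b_{vj\beta}(z)\,(\eta+\Lambda^{-1}\partial_z)^\beta w_{l-v}=\frac{\varphi_{l-n}(z)}{l^p\gamma_l}\,\mathbf e, \tag{9}$$
where $\kappa_{vj\beta}(l)=(l-v)^j\,l^{-p}\Lambda^{|\beta|}\gamma_{l-v}/\gamma_l$. For fixed $v$,
$$\kappa_{vj\beta}(l)=(1+o(1))\;l^{\,j+|\beta|-p-\sigma v}\,(\Lambda/l)^{|\beta|-\rho v}.$$
This tends to $1$ for the terms in $T$ and for $(v,j,\beta)=(0,p,0)$. It tends to $0$ for every other nonzero term:

* if $v=0$ and $j<p$, because of the factor $l^{j-p}$;
* for critical terms outside $T$, because $|\beta|<\rho v$ and $\Lambda/l\to\infty$;
* for noncritical terms with $v\ge1$, because it is $O(n^{-2\varepsilon+\delta k})=O(n^{-\varepsilon})$.

We also need a bound that is uniform in $v$. For $v\le l-n$ we have $\gamma_l/\gamma_{l-v}\ge(l!/(l-v)!)^\sigma$ and $l!/(l-v)!\ge\max(v!,n^v)$. Hence
$$\kappa_{vj\beta}(l)\sup|b_{vj\beta}|\le C^{v+1}n^{2k-2\varepsilon v}.$$
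The sum of these bounds times $R^v$, over $v>2k/\varepsilon$, is $o(1)$.

For the finitely many remaining $v$, we have $b_{vj\beta}(z)=b_{vj\beta}(0)+o(1)$ on $|z|\le r$. The right side of (9) is $\varphi_0(0)\mathbf e+o(1)$ for $l=n$. For $l=n+v$ it is bounded by $C^{v+1}n^{-\sigma v}$.

**Step 4: contradiction.** Put $w(\zeta)=\sum_{l=n}^{Kn}w_l\zeta^{l-n}$, and use the norm $\|\sum h_v\zeta^v\|_R^2=\sum\|h_v\|^2R^{2v}$. Multiply (9) by $\zeta^{l-n}$ and sum over $n\le l\le Kn$.

The coefficients of $Mw$ of degree greater than $(K-1)n$ involve only those $w_l$ with $l\ge Kn/2$. By (7), they contribute at most $C^nn^{-n}$ to the norm. The terms $n^{-n}$ in (8) contribute at most the same amount. So Steps 2 and 3 give
$$M(\zeta)w(\zeta)=\varphi_0(0)\,\mathbf e+\mathcal E(\zeta),\qquad\|\mathcal E\|_R\le o(1)\,(1+\|w\|_R). \tag{10}$$

Since $M$ is invertible on $|\zeta|=R$, Parseval's identity gives $\|w\|_R\le C\|Mw\|_R$. Thus $\|w\|_R$ is bounded, and $\|\mathcal E\|_R\to0$.

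Evaluation at $z=0$, $\zeta=\zeta_0$ has norm at most $(1-|\zeta_0/R|^2)^{-1/2}$. Evaluate (10) there and apply $\ell$. We obtain $0=\varphi_0(0)+o(1)$, a contradiction. ∎

### 6.2 Proof of Theorem A(3)

We may assume $s>0$. Choose $i$ with $m_i\sigma_i=s$, and fix a sequence of points of $Z_i$ tending to $0$.

By (H), for small $U$ all the matrices on the left of (5) are invertible on $Z_i$. So at each point $a$ of the sequence, (5) defines $u_l(g)$ for every $g\in\mathcal B$, on a polydisc independent of $l$ and $g$. For fixed $z$, the map $g\mapsto u_l(g)(z)$ is a continuous polynomial.

Suppose that the solution of $(1_g)$ is $P$-$s'$-Gevrey for some $s'<s$. By Lemma 1(a), $g$ lies in one of the countably many closed sets
$$\big\{g:\ |u_l(g)(z)|\le C^{l+1}l!^{\sigma'}\ \text{ for all } l \text{ and all } |z|<r_0\big\}.$$
Here $a$ runs over the sequence, $C$ is an integer, and $r_0>0$ and $\sigma'\in[0,\sigma_i)$ are rational. It suffices to show that each of these sets has empty interior.

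Suppose that one of them contains a ball about $g^*$. For $h\in\mathcal B$, let $\dot u_l(h)$ be the derivative of $c\mapsto u_l(g^*+ch)$ at $c=0$. Cauchy's inequality gives
$$|\dot u_l(h)|\le C^{l+1}l!^{\sigma'}\|h\|_{\mathcal B}.$$
The series $\dot u=\sum\dot u_l(h)t^l$ solves
$$\mathcal L\dot u=Ph,\qquad\mathcal L=D-\partial_yF\big(x,\hat u\big),\qquad \hat u=\sum u_l(g^*)t^l.$$

After shrinking $r_0$, the matrix $\partial_yF(x,\hat u)$ is $\sigma'$-Gevrey. Indeed, the series $\sum h_lt^l$ with $\sum\sup|h_l|\,\epsilon^l/l!^{\sigma'}<\infty$ form a Banach algebra, in which $t$ and the components of $\hat u-u_0$ have small norm when $\epsilon$ is small. By Lemma 2, $\mathcal L$ therefore satisfies the assumptions of §6.1 with $p=p_i$ and $\sigma=\sigma_i$.

Now take $h=f_i^{\,n-m_i}e^{\xi\cdot(x'-a')}\mathbf e$. Then $\|h\|_{\mathcal B}\le C^ne^{C|\xi|}$ and $Ph=\varphi\,t^ne^{\xi\cdot z}\mathbf e$. The recursion for $\dot u$ shows that $\dot u_l=0$ for $l<n$. It also shows that $e^{-\xi\cdot z}\dot u_l$ is a polynomial in $\xi$ of degree at most $k(l-n)$. So (6) holds, contradicting Proposition 4. ∎

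## 7. Summability: proof of Theorem C

**Reductions.** We have $(PE)^j=P^jE(E+1)\cdots(E+j-1)$. So $D$ has the form (1) and $P\mid S$. Hence $p=0$, and there is a unique formal solution $\hat y$.

The vector $(y,PEy,\dots,(PE)^{k-1}y)$ solves a first order system of the same kind. The eigenvalues of its linear part are the roots $\mu$ in the statement, and they are nonzero. So it suffices to treat $PEy=F(x,y)$.

Multiplying $P$ and $F$ by $e^{-i\vartheta}$, we may assume that the direction is $0$ and that $A_0$ has no eigenvalue in $[0,\infty)$. Write $F=A_0y+H(x,y)$.

Consider the lifted equation
$$t^2\partial_tW+tEW=F(x,W). \tag{11}$$
If $W(t,x)$ solves (11), then $W(P(x),x)$ solves the original equation. Apply Theorem A to (11), with $t$ in the role of $P$. It gives a formal solution $\hat W=\sum W_l(x)t^l$ with $|W_l|+|EW_l|\le C^{l+1}l!$ near $x=0$. By uniqueness, $\hat y=\hat W(P,x)$.

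With $\omega=1/t$ and $X=\partial_\omega-\omega^{-1}E$, equation (11) becomes
$$(X+A_0)W=-H(x,W).$$

**An invariant domain.** Choose a small $\delta>0$ such that $|\arg\mu|>2\delta$ for every eigenvalue $\mu$. Put
$$\Gamma=\{|\arg\rho|\le\pi/2-2\delta\}\cup\{0\},\qquad\Sigma=\{\omega\ne0:|\arg\omega|<\pi/2+\delta\}.$$
For each $\mu$ there is $\rho_\mu\in\Gamma$ with $\operatorname{Re}(\mu\rho_\mu)<0$. We have $\Sigma+\Gamma\subset\Sigma$. For $\omega\in\Sigma$ and $\rho\in\Gamma$,
$$|\omega+\rho|\ge\operatorname{dist}(\omega+\rho,-\Gamma)\ge\operatorname{dist}(\omega,-\Gamma)\ge|\omega|\sin\delta. \tag{12}$$

Let $\Phi_\tau$ be the complex flow of $E$, and let $B_\epsilon$ be the ball of radius $\epsilon$ about $0$. Given a small $\epsilon>0$, there is $\epsilon'>0$ such that $\Phi_\tau(x)$ is holomorphic and lies in $B_\epsilon$ for
$$x\in B_{\epsilon'},\qquad\operatorname{Re}\tau<1-\log\sin\delta,\qquad|\operatorname{Im}\tau|<2\pi.$$
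Indeed, such a $\tau$ is the sum of a nonpositive real time, controlled by stability, and a bounded complex time, controlled by $E(0)=0$.

By (12), the flow of $X$,
$$\Theta_\rho(\omega,x)=\big(\omega+\rho,\ \Phi_{\log\omega-\log(\omega+\rho)}(x)\big),$$
is defined on $\Sigma\times B_{\epsilon'}$ for all $\rho\in\Gamma$. Let
$$\Omega=\bigcup_{\rho\in\Gamma}\Theta_\rho(\Sigma\times B_{\epsilon'})\subset\Sigma\times B_\epsilon,\qquad\Omega_R=\Omega\cap\{\operatorname{dist}(\omega,-\Gamma)>R\}\quad(R\ge0).$$
These sets are open and invariant under the flow of $X$ in all directions of $\Gamma$. Also $\Omega_0=\Omega$.

**The sectorial solution.** Let $\pi_\mu$ be the spectral projections of $A_0$, and set
$$\mathcal Th=-\sum_\mu\int_0^{\infty\rho_\mu}e^{\rho A_0}\pi_\mu\,(h\circ\Theta_\rho)\,d\rho .$$
On bounded holomorphic maps on $\Omega_R$, the operator $\mathcal T$ has norm at most a constant $K$ independent of $\epsilon$ and $R$. We have
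$$\partial_\rho\big(e^{\rho A_0}u\circ\Theta_\rho\big)=e^{\rho A_0}\big((X+A_0)u\big)\circ\Theta_\rho.$$
Therefore $(X+A_0)\mathcal Th=h$. Also $\mathcal T(X+A_0)u=u$ whenever $u$ and $Xu$ are bounded.

Choose $r$ such that $K|\partial_yH|\le1/2$ for $|x|,|y|\le r$. Then choose $\epsilon\le r$ such that, on $B_\epsilon$, the bounds on $W_l$ hold, $K|H(x,0)|\le r/2$ and $|W_0|\le r/2$. The map $W\mapsto-\mathcal TH(x,W)$ is a contraction of the ball $\sup_\Omega|W|\le r$. Its fixed point $W$ solves (11).

**Gevrey asymptotics.** For $n\ge1$ let $W^{(n)}=\sum_{l<n}W_lt^l$, and define the residual
$$e_n=(t^2\partial_t+tE)W^{(n)}-F(x,W^{(n)}).$$
There is $c>0$, independent of $n$, such that $|W^{(n)}|\le r$ and $|e_n|\le C$ for $|t|\le c/n$ and $x\in B_\epsilon$. Since $e_n=O(t^n)$, Schwarz's lemma gives $|e_n|\le C(n|t|/c)^n$ there.

On $\Omega_R$ with $R\ge n/c$ we have
$$W-W^{(n)}=\mathcal T\big(e_n-H(x,W)+H(x,W^{(n)})\big).$$
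Hence $\sup_{\Omega_R}|W-W^{(n)}|\le2KC\,(n/(cR))^n$.

For $(\omega,x)\in\Sigma\times B_{\epsilon'}$ take $R=\frac12|\omega|\sin\delta$. Using $n^n\le e^nn!$, we get
$$|W-W^{(n)}|\le C^{n+1}n!\,|t|^n \tag{13}$$
whenever $n|t|\le\frac c2\sin\delta$. If $n|t|>\frac c2\sin\delta$, then (13) follows directly from $|W|\le r$ and $|W^{(n)}|\le\sum_{l<n}C^{l+1}(n|t|)^l$.

Finally put $y=W(P(x),x)$ and $Y_n=W^{(n)}(P(x),x)$. By (13), $\hat y$ is $P$-1-summable in the direction $0$ with sum $y$, and $y$ solves the equation. ∎

**Stability cannot be dropped.** Take $P=x_1$, $E=x_1\partial_1-x_2\partial_2$, and the equation $PEy=y-x_1g(x_2)$, where $g=\sum g_mx_2^m$. Then
$$\hat y=\sum_{m,n\geq0}g_m\,(1-m)(2-m)\cdots(n-m)\,x_1^{n+1}x_2^m.$$
Its Borel transform, under $x_1^{n+1}\mapsto\zeta^n/n!$, is $g(x_2(1-\zeta))/(1-\zeta)$. Suppose that $g$ has the unit circle as natural boundary. Then for small $x_2\ne0$ this function cannot be continued to infinity along any ray. So $\hat y$ is not $P$-1-summable in any direction.
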